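\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{Injections of finite index subgroups of the\\ automorphism groups of a universal Coxeter group}
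\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_n$ be the universal Coxeter group of rank $n\geq 4$, and let $G$ be $\Aut(W_n)$ or $\Out(W_n)$. We prove that every injective homomorphism from a finite index subgroup of $G$ into $G$ extends to a unique automorphism of $G$. In particular, all finite index subgroups of $G$ are co-Hopfian, the abstract commensurator of $\Aut(W_n)$ is $\Aut(W_n)$, and that of $\Out(W_4)$ is $\Out(W_4)\rtimes\ZZ/2\ZZ$.
\end{abstract}

\section{Introduction}

Let $W_n=\langle x_1,\dots,x_n\mid x_i^2\rangle$ be the universal Coxeter group of rank $n$. Guerch \cite{Gue1} showed that all automorphisms of $\Aut(W_n)$ for $n\geq4$, and of $\Out(W_n)$ for $n\geq5$, are inner. He also showed that $\Out(\Out(W_4))$ has order $2$, and is generated by an explicit involution $\theta$ recalled in the appendix. We prove that these are the only ways of embedding a finite index subgroup.

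\begin{theo}\label{thm:out}
Let $n\geq4$, let $\Gamma$ be a finite index subgroup of $\Out(W_n)$, and let $f\colon\Gamma\to\Out(W_n)$ be an injective homomorphism. If $n\geq5$, then $f$ is the conjugation by a unique element of $\Out(W_n)$. If $n=4$, this holds for exactly one of $f$ and $\theta\circ f$.
\end{theo}

\begin{theo}\label{thm:aut}
Let $n\geq4$. Every injective homomorphism from a finite index subgroup of $\Aut(W_n)$ into $\Aut(W_n)$ is the conjugation by a unique element of $\Aut(W_n)$.
\end{theo}

Theorem~\ref{thm:aut} comes from a stronger statement, in which we view $\Aut(W_{n-1})$ inside $\Out(W_n)$ by letting it fix $x_n$.

\begin{theo}\label{thm:autout}
Let $n\geq5$. Every injective homomorphism from a finite index subgroup of $\Aut(W_{n-1})$ into $\Out(W_n)$ is the conjugation by a unique element of $\Out(W_n)$.
\end{theo}

The \emph{abstract commensurator} $\Comm(G)$ is the group of isomorphisms between finite index subgroups of $G$, two of them being identified if they agree on a finite index subgroup. Since automorphisms preserve the index, Theorems~\ref{thm:out} and~\ref{thm:aut} have the following consequence.

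\begin{coro}
Let $n\geq4$ and let $G$ be $\Aut(W_n)$ or $\Out(W_n)$. Every finite index subgroup of $G$ is co-Hopfian, and $\Comm(G)=\Aut(G)$. In particular,
\[\Comm(\Aut(W_n))\simeq\Aut(W_n)\qquad\text{and}\qquad\Comm(\Out(W_4))\simeq\Out(W_4)\rtimes\langle\theta\rangle.\]
\end{coro}

The range of $n$ is optimal. The group $\Out(W_3)\simeq\mathrm{PGL}(2,\ZZ)$ is virtually free, and $\Aut(W_3)\simeq\Aut(\FF_2)$ has index five in its abstract commensurator \cite[\S1.2]{BW}. Injectivity cannot be dropped either. Killing $x_4,\dots,x_n$ shows that a finite index subgroup of $G$ maps onto $\FF_2$, and so has many homomorphisms to $G$ with infinite image.

\bigskip

The closest earlier result is Guerch's theorem \cite{Gue2} that $\Comm(\Out(W_n))=\Out(W_n)$ for $n\geq5$. It is the case of Theorem~\ref{thm:out} where $n\geq5$ and the image of $f$ is assumed to have finite index. The case $n=4$ is stated as open in \cite{Gue2}, and we know of no earlier computation of $\Comm(\Aut(W_n))$ for $n\geq4$. From \cite{Gue2} we use the bound on direct products of free groups, but not the main theorem. For other groups, questions of this kind were settled by Ivanov \cite{Iva2} and Bell--Margalit \cite{BM} for mapping class groups, by Farb--Handel \cite{FH} and Horbez--Wade \cite{HW} for $\Out(\FF_N)$, and by Bridson--Wade \cite{BW} for commensurations of $\Aut(\FF_N)$.

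\bigskip

The proof studies the stabilisers of \emph{$W_3$-stars}, the free splittings $W_3*\langle x_4\rangle*\dots*\langle x_n\rangle$ centred at $W_3$. Such a stabiliser is virtually a fibre product of $n-3$ copies of $\Aut(W_3)$, a group to which the theorem of Bell and Margalit applies. In Section~\ref{sec:stars} we show that, for $n\geq5$, every embedding of this stabiliser in $\Out(W_n)$ is virtually a conjugation. The way in which we play commuting free subgroups against relative free factor graphs is taken from \cite{HW,Gue2}.

When $n=4$ there are no commuting nonabelian free subgroups, and we use twists instead (Section~\ref{sec:four}). The centraliser of a suitable twist acts on a $4$-valent tree, in which the twists commuting with it draw a rigid pattern of lines. We recover the edges of the tree from the smallest cuts of this pattern, an idea due to Cashen and Macura \cite{CM}. In Section~\ref{sec:rigidity}, a computation with transvections shows that the conjugations attached to the various $W_3$-stars are all equal.

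\section{Preliminaries}

We write $\ad_g$ for the conjugation by $g$, and we often identify an automorphism with its outer class. A \emph{basis} of $W_n$ is the image of $(x_1,\dots,x_n)$ by an automorphism. Let $\sigma_{i,j}$ be the automorphism which sends $x_i$ to $x_jx_ix_j$ and fixes the other generators. The group $\Aut(W_n)$ is generated by $\sigma_{1,2}$ and the permutations of the generators \cite{Muh}. The groups $\Out(W_n)$ and $\Aut(W_n)$ are virtually torsion-free \cite{GL1}. Centralisers of nontrivial elements of $W_n$ are cyclic. Throughout,
\[b=x_1x_2,\qquad c=x_1x_2x_3.\]

\subsection{Stars and twists}

Let $I\subset\{1,\dots,n\}$ have cardinality $r$, with $2\leq r\leq n-1$, and let $W_I=\langle x_i: i\in I\rangle$. Let $Z_I$ be the Bass--Serre tree of the star of groups with centre $W_I$, leaves $\langle x_j\rangle$ for $j\notin I$, and trivial edge groups. As in \cite{Gue2}, a \emph{$W_r$-star} is an $\Out(W_n)$-translate of $Z_I$. We write $S_j$ for $Z_I$ when $I$ is the complement of $\{j\}$.

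Let $\Stab^0(Z_I)$ be the finite index subgroup of $\Stab(Z_I)$ acting trivially on the quotient graph. It consists of the outer automorphisms which fix $S_j$ for all $j\notin I$. Such an element has, for each $j\notin I$, a unique representative preserving $W_I$ and fixing $x_j$; let $\alpha_j$ be the restriction of this representative to $W_I$. By \cite{Lev} (see also \cite[Section~2]{Gue2}), this gives an isomorphism
\begin{equation}\label{eq:stab}
\Stab^0(Z_I)\simeq\{(\alpha_j)_{j\notin I}\in\Aut(W_I)^{n-r}:\ \text{all }\alpha_j\text{ have the same outer class}\}.
\end{equation}
In particular $\Stab(S_n)=\Aut(W_{n-1})$. A one-edge free splitting $W_n=A*A'$ is determined by the conjugacy classes of $A$ and $A'$, and its stabiliser contains $\Aut(A)\times\Aut(A')$ with index at most $2$. Thus $S_j$ is determined by the conjugacy class of its centre.

For $w\in W_I$ and $j\notin I$, the \emph{twist} $t_j(w)$ sends $x_j$ to $wx_jw^{-1}$ and fixes the other generators. In \eqref{eq:stab}, its $j$-th coordinate is $\ad_w^{-1}$ and the other ones are trivial.

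\begin{lem}\label{lem:twist}
Let $W_n=P*R$ with $R\neq1$. Let $w\in P$ have infinite order, and let $E\subset P$ be its centraliser. Let $\delta$ be the automorphism which is the identity on $P$ and $\ad_w$ on $R$.
\begin{enumerate}
\item Let $A$ be a finitely generated subgroup. The conjugacy classes of all elements of $A$ are $\delta$-periodic if and only if $A$ is conjugate into $P$ or into $E*R$.
\item Let $\delta'$ be defined in the same way from $(P',R',w')$. If the outer classes of $\delta$ and $\delta'$ have a nontrivial power in common, then $P$ and $P'$ are conjugate.
\end{enumerate}
\end{lem}

\begin{proof}
The conjugacy classes of elements of $P$ and of $E*R$ are fixed. Let $g=p_1r_1\cdots p_sr_s$ be cyclically reduced, with $p_i\in P$ and $r_i\in R$. Then $\delta^j(g)$ is conjugate to the cyclically reduced word obtained by replacing each $p_i$ by $w^{-j}p_iw^j$. So the class of $g$ is periodic only if each $p_i$ commutes with a nontrivial power of $w$, that is, lies in $E$. The periodic classes are therefore those which are elliptic in the amalgam $P*_E(E*R)$. A finitely generated group of elliptic elements is elliptic, and (1) follows.

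Both $P$ and $E*R$ contain torsion, whereas $E$ does not, so neither is conjugate into the other. By (1), they represent the two maximal conjugacy classes of finitely generated subgroups whose elements have periodic classes. Of the two, only $P$ is generated by torsion elements. This proves (2).
\end{proof}

\subsection{The action on homology}

The elements of even length form a characteristic subgroup of $W_n$. Its abelianisation is $\Lambda_n=\{u\in\ZZ^n:\sum u_i=0\}$, the element $x_ix_j$ being sent to $e_i-e_j$. Inner automorphisms act by $\pm1$, so we get a homomorphism
\[\rho\colon\Out(W_n)\to\mathrm{GL}(\Lambda_n)/\{\pm1\}.\]
It is an isomorphism for $n=3$ \cite[Section~2]{Gue1}. For a vector $v$ and a linear form $\xi$ with $\xi(v)=0$, we write $1+v\otimes\xi$ for the transvection $u\mapsto u+\xi(u)v$.

\begin{lem}\label{lem:cent}
Let $n\geq4$.
\begin{enumerate}
\item If $\gamma\in\Out(W_n)$ commutes with a finite index subgroup of $\Stab(Z_{\{i,j\}})$, then $\rho(\gamma)=\pm(1+(e_i-e_j)\otimes\xi)$ for some $\xi$ with $\xi(e_i-e_j)=0$. Moreover $\xi=0$ only if $\gamma=1$.
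\item Only the identity commutes with a finite index subgroup of the stabiliser of a $W_3$-star.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $\{i,j\}=\{1,2\}$. For each $k\geq3$, the element $\gamma$ commutes with a nontrivial power of $t_k(b)$, so it fixes $S_k$ by Lemma~\ref{lem:twist}. Hence $\gamma\in\Stab^0(Z_{\{1,2\}})$, and all its coordinates in \eqref{eq:stab} fix $b$. So $\gamma$ has a representative of the form
\[x_1\mapsto b^rx_1,\qquad x_2\mapsto b^rx_2,\qquad x_k\mapsto b^{m_k}x_kb^{-m_k}\quad(k\geq3).\]
It acts on $\Lambda_n$ by $1+(e_1-e_2)\otimes\xi$, where
\begin{equation}\label{eq:xi}
\xi(e_1-e_2)=0,\qquad \xi(e_1-e_k)=r-2m_k.
\end{equation}
If $\xi=0$, this representative is the conjugation by $b^{r/2}$.

(2) The group $\Stab(Z_{\{1,2,3\}})$ contains $\Stab^0(Z_{\{1,2\}})$ and $\Stab^0(Z_{\{1,3\}})$. Apply (1) to both, and note that $e_1-e_2$ and $e_1-e_3$ are independent.
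\end{proof}

\subsection{Rank three}\label{sec:three}

Let $\Mod$ be the extended mapping class group of the sphere with five punctures. The group $\Aut(W_3)\simeq\Aut(\FF_2)$ is isomorphic to the stabiliser of a puncture in $\Mod$ (see \cite{DFG} and \cite[\S1.2 and Appendix]{BW}). We use the following standard facts about $\Mod$ \cite{Iva1}.
\begin{itemize}
\item It does not contain $\FF_2\times\FF_2$.
\item If an element of infinite order commutes with a nonabelian free subgroup, then it has a nontrivial power in common with a Dehn twist, and the free subgroup preserves the corresponding curve.
\item The stabiliser of a curve maps to a virtually free group with virtually cyclic kernel. The common stabiliser of two distinct curves is virtually abelian.
\end{itemize}

Let $a_{12}\in\Aut(W_3)$ conjugate $x_1$ and $x_2$ by $x_1x_2$ and fix $x_3$. Let $a_{23}$ conjugate $x_2$ and $x_3$ by $x_2x_3$ and fix $x_1$. Both fix $c$. In the basis $(e_1-e_2,e_2-e_3)$, they act by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$, so they generate a free group whose image in $\Out(W_3)$ has finite index.

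Thus $\ad_c$ commutes with a nonabelian free group. So does $a_{12}$, which fixes $\langle b,x_3\rangle$. Each of them therefore has a power in common with a Dehn twist. There are two $\Aut(W_3)$-orbits of curves, according to whether or not the distinguished puncture is one of the two punctures cut off by the curve. Since no nontrivial power of $a_{12}$ is inner, $\ad_c$ and $a_{12}$ correspond to these two orbits.

\begin{prop}\label{prop:BM}
Let $h$ be an injective homomorphism from a finite index subgroup $\Gamma$ of $\Aut(W_3)$ into $\Aut(W_3)$. Assume that $h$ sends every element of $\Gamma$ which is conjugate in $\Aut(W_3)$ to a power of $\ad_c$ to an element having finite order in $\Out(W_3)$. Then $h$ is the conjugation by an element of $\Aut(W_3)$.
\end{prop}

\begin{proof}
By \cite[Theorem~1]{BM}, every injective homomorphism from a finite index subgroup of $\Mod$ into $\Mod$ is the conjugation by some $\beta\in\Mod$. By our assumption, $\beta$ maps one of the two orbits of curves into itself. Hence $\beta$ fixes the distinguished puncture.
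\end{proof}

\subsection{Relative free factor graphs}

A \emph{free factor system} is the set $\cF$ of conjugacy classes of the factors of a decomposition $W_n=A_1*\dots*A_r$, with $r\geq2$ and all $A_i\neq1$. It is \emph{sporadic} if $r=2$. Free factor systems are ordered by inclusion of the factors up to conjugacy. Let $\Out(W_n,\cF)$ be the subgroup preserving each class in $\cF$. Let $\Out(W_n,\cF^{(t)})$ be the kernel of the restriction map $\Out(W_n,\cF)\to\prod_i\Out(A_i)$. An element of $\Out(W_n,\cF)$ is \emph{fully irreducible} if none of its nontrivial powers preserves a strictly larger free factor system. We need the following known results.

\begin{theo}\label{thm:known}
Let $\cF$ be nonsporadic.
\begin{enumerate}
\item \textup{\cite[Theorems~1 and~5]{GH2}} The group $\Out(W_n,\cF)$ acts on a hyperbolic graph $\mathrm{FF}$, and the loxodromic elements are the fully irreducible ones. A finitely generated subgroup either contains a fully irreducible element or virtually preserves a strictly larger free factor system.
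\item \textup{\cite[Theorem~6.4]{BGH}, \cite[Proposition~7.2]{GHL}} The action of $\Out(W_n,\cF^{(t)})$ on $\partial\mathrm{FF}$ is Borel amenable. In particular, its point stabilisers are amenable.
\item A subgroup fixing a point of $\partial\mathrm{FF}$ virtually fixes the homothety class of an arational $\mathbb R$-tree $T$ \textup{\cite[Theorem~3]{GH2}, \cite[Proposition~13.5]{GH1}}. Point stabilisers in $T$ are cyclic or conjugate into some $A_i$ \textup{\cite[Section~4]{Hor}}. An element fixing the isometry class of $T$ is not fully irreducible \textup{\cite[Proposition~6.5]{GH2}}.
\item \textup{\cite{Syr,FMS}} If all $A_i$ have order $2$, the centraliser of a fully irreducible element is virtually cyclic.
\end{enumerate}
\end{theo}

Assertion (2) requires nontrivial elements of the $A_i$ to have amenable centralisers, which is the case here.

\begin{lem}\label{lem:irred}
Let $\cF$ be nonsporadic. Let $H\subset\Out(W_n,\cF)$ be a finitely generated subgroup which does not virtually preserve a strictly larger free factor system, and let $K$ be a nonabelian free normal subgroup of $H$. Assume that $K$ contains no fully irreducible element, or that it commutes with one. Then $K$ embeds in $\prod_i\Out(A_i)$ by restriction.
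\end{lem}

\begin{proof}
We claim that $K$ fixes a point of $\partial\mathrm{FF}$. This is clear if $K$ commutes with a loxodromic element, so assume that $K$ contains none. If $K$ has unbounded orbits, the claim follows from Gromov's classification of actions on hyperbolic spaces. If $K$ has bounded orbits, take a loxodromic $g\in H$ and a vertex $o$. Since $K$ is normal, it moves the points $g^jo$ by a uniformly bounded amount, and so fixes their limit.

By Theorem~\ref{thm:known}(2), $K\cap\Out(W_n,\cF^{(t)})$ is an amenable normal subgroup of $K$. It is therefore trivial.
\end{proof}

\begin{lem}\label{lem:fix}
Let $\cF$ be a nonsporadic free factor system of $W_4$. No representative of a fully irreducible element fixes a nonabelian free subgroup of $W_4$ pointwise.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:known}(3), a power of the element multiplies the length function of an arational tree $T$ by some $\lambda\neq1$. The elements fixed by a representative thus have translation length $0$, and any finitely generated group of such elements fixes a point of $T$. Since the $A_i$ have rank at most $2$, point stabilisers in $T$ are virtually cyclic.
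\end{proof}

\subsection{Direct products of free groups}

Let $\rk(G)$ be the largest $k$ such that $G$ contains a direct product of $k$ nonabelian free groups. We shall use two elementary remarks. In such a product, a normal subgroup meeting every factor trivially is central, hence trivial. In a nonabelian free group, a finite intersection of nontrivial normal subgroups is nontrivial and nonabelian. These remarks give $\rk(G\times G')\leq\rk(G)+\rk(G')$.

By \cite[Theorem~1.3]{Gue2} and the embedding $\Aut(W_m)\subset\Out(W_{m+1})$, we have
\begin{equation}\label{eq:rank}
\rk(\Out(W_m))=m-3\quad(m\geq4),\qquad \rk(\Aut(W_m))\leq m-2\quad(m\geq2).
\end{equation}
Moreover $\rk(\Out(W_3))=1$, and $\Out(W_m)$ is finite for $m\leq2$.

\section{Stabilisers of $W_3$-stars}\label{sec:stars}

We first isolate the algebraic features of these stabilisers that we need.

\begin{defi}
A finitely generated group $H$ is \emph{$k$-rich} if it has $k$ pairwise commuting normal subgroups $K_1,\dots,K_k$, each of them finitely generated, free and nonabelian, such that every map $H\to\Out(K_i)$ has infinite image.
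\end{defi}

The $K_i$ generate their direct product. An automorphism of a free group is determined by its restriction to a finite index subgroup. Hence every finite index subgroup $H'$ of $H$ is $k$-rich, with respect to the groups $K_i\cap H'$. We pass to such subgroups without changing notation. By \eqref{eq:stab}, a torsion-free finite index subgroup of $\Stab^0(Z_{\{1,2,3\}})$ is $(n-3)$-rich, with respect to its intersections with the groups $t_j(W_3)$.

\begin{lem}\label{lem:vfree}
Let $H$ be $k$-rich. No homomorphism from $H$ to a virtually free group is injective on one of the $K_i$.
\end{lem}

\begin{proof}
Otherwise, the image of $K_i$ is an infinite finitely generated normal subgroup of the image of $H$, so it has finite index in it. The kernel meets $K_i$ trivially, so it commutes with $K_i$. Hence $H\to\Out(K_i)$ has finite image, a contradiction.
\end{proof}

\begin{lem}\label{lem:proj}
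Let $H\subset\Aut(W_3)^k$ be $k$-rich, and let $p_1,\dots,p_k$ be the projections. After reordering the $K_i$, the following holds for every $i$: the map $p_i$ is injective on $K_i$, the group $p_i(K_l)$ is finite for $l\neq i$, and $p_i(K_i)$ fixes no nontrivial element of $W_3$.
\end{lem}

\begin{proof}
Each $K_l$ is embedded by some $p_i$, for otherwise the kernels would have nontrivial intersection. As $\rk(\Aut(W_3))=1$, no $p_i$ embeds two of the $K_l$. So we may assume that $p_i$ embeds $K_i$. Then $p_i(H)$ is $1$-rich with respect to $K=p_i(K_i)$.

Suppose that the centraliser of $K$ in $\Aut(W_3)$ is infinite. It then contains an element of infinite order, so $K$ preserves a curve, which is necessarily unique. The group $p_i(H)$ preserves this curve, and so has a homomorphism to a virtually free group which is injective on $K$. This contradicts Lemma~\ref{lem:vfree}. So the centraliser of $K$ is finite, and it contains $p_i(K_l)$ for $l\neq i$.

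It follows that the subgroup of $W_3$ fixed by $K$ is finite. If it is nontrivial, it is generated by an involution, which $p_i(H)$ must fix. The map $p_i(H)\to\Out(W_3)$ then has kernel of order at most $2$, which contradicts Lemma~\ref{lem:vfree} again.
\end{proof}

\begin{lem}\label{lem:onestar}
Let $n\geq5$. Every $(n-3)$-rich subgroup $H$ of $\Out(W_n)$ virtually fixes a $W_{n-1}$-star.
\end{lem}

\begin{proof}
Let $\cF$ be maximal among the free factor systems virtually preserved by $H$. We may assume that $H\subset\Out(W_n,\cF)$. Let $n_1,\dots,n_r$ be the ranks of the factors $A_1,\dots,A_r$.

Suppose that $r\geq3$. If one of the $K_i$ contains a fully irreducible element, the other ones commute with it. So in all cases Lemma~\ref{lem:irred} applies to at least $n-4$ of the $K_i$, and their product embeds in $\prod_l\Out(A_l)$. Therefore
\[\sum_{l=1}^r\big(n_l-\rk(\Out(W_{n_l}))\big)\leq4.\]
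The summand equals $1$ if $n_l=1$, equals $2$ if $n_l\in\{2,3\}$, and equals $3$ otherwise. Since $r\geq3$ and $n\geq5$, the ranks must be $3,1,1$. But then $H\to\Out(W_3)$ is injective on some $K_i$, which contradicts Lemma~\ref{lem:vfree}.

Hence $r=2$ and $H\subset\Aut(A_1)\times\Aut(A_2)$. If $n_1,n_2\geq2$, then \eqref{eq:rank} gives $n-3\leq n-4$. So one of the two factors has rank $1$.
\end{proof}

\begin{prop}\label{prop:star}
Let $n\geq5$. Every $(n-3)$-rich subgroup $H$ of $\Out(W_n)$ virtually fixes a $W_3$-star.
\end{prop}

\begin{proof}
We argue by induction on $n$. Let $m=n-1\geq4$. By Lemma~\ref{lem:onestar}, we may assume that $H\subset\Aut(W_m)$. Since $H$ is $(m-2)$-rich, \eqref{eq:rank} shows that some $K_i$, say $K_1$, meets $\Inn(W_m)$ nontrivially. The other ones meet it trivially, because $W_m$ does not contain $\ZZ^2$.

Put $N=K_1\cap\Inn(W_m)$ and $L=K_2\times\dots\times K_{m-2}$. We view $N$ as a nonabelian free subgroup of $W_m$. It is preserved by $H$ and fixed pointwise by $L$. The group $L$ embeds in $\Out(W_m)$, so the image $\overline H$ of $H$ in $\Out(W_m)$ is $(m-3)$-rich.

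\medskip
\noindent\textbf{Claim 1.} The group $\overline H$ virtually fixes a $W_3$-star of $W_m$.

\medskip
If $m\geq5$, this is the induction hypothesis. Let $m=4$, so that $L=K_2$. Let $\cF$ be maximal among the free factor systems virtually preserved by $\overline H$, and assume that $\overline H\subset\Out(W_4,\cF)$. Suppose that $\cF$ is nonsporadic. By Lemma~\ref{lem:fix}, the image of $L$ contains no fully irreducible element. By Lemma~\ref{lem:irred}, $L$ then embeds in a finite group, which is absurd. So $\cF$ is sporadic. Its ranks are not $2,2$, since $\Aut(W_2)^2$ is virtually abelian. This proves Claim~1.

\medskip
We may now assume that $\overline H\subset\Stab^0(Z)$, where $Z$ is the $W_m$-tree $Z_{\{1,2,3\}}$. Then $H$ acts on $Z$, compatibly with the action of $W_m=\Inn(W_m)$. Call a vertex \emph{central} if its stabiliser in $W_m$ is conjugate to $W_3$.

\medskip
\noindent\textbf{Claim 2.} The group $H$ fixes a central vertex of $Z$.

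\medskip
Edge stabilisers in $W_m$ are trivial and $N$ is torsion-free. So if all elements of $N$ are elliptic, then $N$ fixes a unique vertex. This vertex is central, and it is fixed by $H$.

Suppose instead that $N$ contains a hyperbolic element. Stabilisers of lines in $W_m$ are virtually cyclic, so $N$ contains two hyperbolic elements with distinct axes. The group $L$ commutes with both, so it fixes the ends of both axes. It thus fixes at least three ends, and hence fixes these axes pointwise. In particular $L$ fixes two distinct edges at a central vertex.

Let $\epsilon_j$ be the edge joining the vertices fixed by $W_3$ and by $x_j$. After conjugating $H$ by an inner automorphism, the two edges are $\epsilon_i$ and $w\epsilon_j$, with $w\in W_3$ and $(j,w)\neq(i,1)$. Each element of $L$ then preserves $W_3$ and fixes $x_i$ and $wx_jw^{-1}$. Its coordinates in \eqref{eq:stab} therefore satisfy
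\[\alpha_j=\ad_w^{-1}\circ\alpha_i\circ\ad_w.\]
If $j\neq i$, then $L$ embeds in $\Aut(W_3)^{m-4}$, which is impossible as $L$ has $m-3$ factors. If $j=i$, then $w\neq1$ and the $i$-th projection of $L$ fixes $w$. This contradicts Lemma~\ref{lem:proj} applied to $\overline H$, and proves Claim~2.

\medskip
Up to conjugation, $H$ now preserves $W_3$ and sends each of $x_4,\dots,x_m$ to a conjugate by an element of $W_3$. It also fixes $x_n$. So it fixes the $W_3$-star $Z_{\{1,2,3\}}$ of $W_n$.
\end{proof}

\begin{prop}\label{prop:local}
Let $n\geq5$ and let $Z$ be a $W_3$-star. Every injective homomorphism $f$ from a finite index subgroup $G$ of $\Stab(Z)$ into $\Out(W_n)$ agrees with a conjugation on a finite index subgroup.
\end{prop}

\begin{proof}
Take $Z=Z_{\{1,2,3\}}$. We may assume that $G$ is a torsion-free subgroup of $\Stab^0(Z)$. For $4\leq i\leq n$, let $K_i=G\cap t_i(W_3)$, and let $p_i$ be the $i$-th projection in \eqref{eq:stab}.

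The group $f(G)$ is $(n-3)$-rich. By Proposition~\ref{prop:star}, after shrinking $G$ and composing $f$ with a conjugation, we have $f(G)\subset\Stab^0(Z)$. We may also assume that each $p_if(G)$ is torsion-free. Permutations of $x_4,\dots,x_n$ permute the coordinates. So by Lemma~\ref{lem:proj} we may assume that $p_if$ is injective on $K_i$ and trivial on $K_l$ for $l\neq i$.

The product of the $K_l$ with $l\neq i$ has finite index in $G\cap\ker p_i$. Since $p_if(G)$ is torsion-free, we get $p_if=h_ip_i$ for a homomorphism $h_i\colon p_i(G)\to\Aut(W_3)$. The group $p_i(G)$ has finite index in $\Aut(W_3)$. The kernel of $h_i$ meets $p_i(K_i)$ trivially, so it centralises this finite index subgroup of $\Inn(W_3)$. Hence $h_i$ is injective.

Since $n\geq5$, there is an index $l\neq i$. The $l$-th coordinate of any element of $f(K_i)$ is trivial, so its $i$-th coordinate is inner. By Proposition~\ref{prop:BM}, $h_i$ is the conjugation by some $\beta_i\in\Aut(W_3)$.

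Finally, $f$ takes its values in the fibre product \eqref{eq:stab}. So all the $\beta_i$ induce the same conjugation on a finite index subgroup of $\Out(W_3)\simeq\mathrm{PGL}(2,\ZZ)$. Such a subgroup has trivial centraliser, so the $\beta_i$ have the same outer class. Thus $(\beta_i)_i$ lies in $\Stab^0(Z)$, and $f$ is the conjugation by this element.
\end{proof}

\section{Twists in $\Out(W_4)$}\label{sec:four}

In this section $n=4$. We put $D=\langle x_1,x_2\rangle$ and $a=t_3(b)t_4(b)$. Under the identification $\Stab(S_4)=\Aut(W_3)$, we have $a=a_{12}^{-1}$ and $t_4(c)=\ad_c^{-1}$.

Two elements of infinite order of $\Out(W_4)$ are in the same \emph{class} if they have a nontrivial power in common. We use the same letter for an element and its class. The group $\Out(W_4)$ acts on classes by conjugation, and we denote by $C(z)$ the stabiliser of a class $z$. Two classes \emph{commute} if they have commuting representatives. A \emph{twist class} is a conjugate of the class of $a$ (\emph{type A}) or of the class of $t_4(c)$ (\emph{type B}).

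By Lemma~\ref{lem:twist}, a class of type A determines a conjugacy class of free factors of rank $2$, namely $[D]$ for $a$. Likewise a class $z$ of type B determines a $W_3$-star $S(z)$, namely $S_4$ for $t_4(c)$.

The image of $c^2$ in $\Lambda_4$ is zero, so $\rho$ sends classes of type B to elements of finite order. By \eqref{eq:xi}, a class of type A has a representative acting as a nontrivial transvection $1+v\otimes\xi$. We call the line spanned by $v$ its \emph{direction}, and $\ker\xi$ its \emph{plane}.

\subsection{A characterisation of twists}

The spine of the Outer space of $W_4$ relative to $\{[D],[\langle x_3\rangle],[\langle x_4\rangle]\}$ is contractible \cite{GL1,GL2} and has dimension one. It is thus a tree $\cT$, on which the stabiliser of $[D]$ acts. Each edge of $\cT$ joins a \emph{tripod} to a splitting obtained from it by collapsing one of its three edges. Here the tripod $[y_3,y_4]$ is the splitting with trivial central group and leaves $D,\langle y_3\rangle,\langle y_4\rangle$, where $(x_1,x_2,y_3,y_4)$ is a basis.

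The stabiliser of $\tau=[x_3,x_4]$ is generated by $\Aut(D)$, acting trivially on $x_3$ and $x_4$, and by the transposition $(3\,4)$. It contains $\langle a\rangle$ with finite index. So each tripod determines a class of type A, and every class of type A with free factor $[D]$ arises in this way. The three neighbours of $\tau$ are the following.
\begin{itemize}
\item Collapsing the edge of $x_3$ gives a vertex of valence $2$. Its other neighbour is $[x_3,x_3x_4x_3]$, whose class is $a$. The same holds with $3$ and $4$ exchanged.
\item Collapsing the edge of $D$ gives $Z_{\{1,2\}}$. Its neighbours are the pairwise distinct tripods $[x_3,dx_4d^{-1}]$ for $d\in D$. Their class is $a$ if $d\in\langle b\rangle$, and $t_3(b)t_4(b)^{-1}$ otherwise.
\end{itemize}
All vertex stabilisers in $\cT$ are virtually abelian.

\begin{lem}\label{lem:char}
A class is a twist class if and only if it has a representative commuting with a nonabelian free subgroup.
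\end{lem}

\begin{proof}
Twist classes have this property by Section~\ref{sec:three}. Conversely, let $z$ have infinite order and commute with $K\simeq\FF_2$, and let $H=\langle z\rangle\times K$. We may replace $z$ by a power and $K$ by a finite index subgroup. In particular, we may assume that $H$ preserves the conjugacy class of each $x_i$.

Suppose that $H$ virtually preserves no conjugacy class of free factors of rank $2$ or $3$. Apply Lemma~\ref{lem:irred} to the system $\{[\langle x_i\rangle]\}_i$. It shows that $K$ contains a fully irreducible element. The centraliser of this element contains $\ZZ^2$, which contradicts Theorem~\ref{thm:known}(4).

If $H$ preserves a class of free factors of rank $3$, it is conjugate into $\Aut(W_3)$, and we conclude by Section~\ref{sec:three}. Otherwise we may assume that $H$ preserves $[D]$, and so acts on $\cT$. Since vertex stabilisers are virtually abelian, $K$ fixes no vertex and preserves no line. Hence $z$ is elliptic, and its fixed subtree is not reduced to a point. So $z$ fixes a tripod, and it is of type A.
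\end{proof}

\subsection{The tree of a twist}

Put $t=t_4(b)$, $s_3=\sigma_{4,3}$ and $s_4=\sigma_{3,4}$. These elements commute with $a$. Let $M$ be the group they generate, and let $V$ be the set of tripods of class $a$.

If $\tau'\in V$, some power of $a$ fixes the segment from $\tau$ to $\tau'$, so all tripods on this segment are in $V$. The elements of $V$ at distance $2$ from $\tau$ are $s_3\tau$, $s_4\tau$ and the $t^j\tau$ with $j\neq0$. Hence $M$ acts transitively on $V$. A nonempty reduced word in $\langle t\rangle*\langle s_3\rangle*\langle s_4\rangle$ defines a path without backtracking in $\cT$. So $M\simeq\ZZ*\ZZ/2\ZZ*\ZZ/2\ZZ$, and $M$ acts freely on $V$.

Let $T_a$ be the Cayley graph of $M$ for the generators $t,s_3,s_4$, with vertex set identified with $V$. It is a $4$-valent tree. We colour the $t$-edges \emph{blue}, and the $s_3$-edges and $s_4$-edges \emph{red}. The \emph{lines} of $T_a$ are the $M$-translates of the axes of $t$ (\emph{blue lines}), of $s_3s_4$ (\emph{red lines}), and of $s_3t$ and $s_4t$ (\emph{alternating lines}). Inspecting the six pairs of edges at $\tau$ shows that
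\begin{equation}\label{eq:K4}
\text{two distinct edges with a common vertex lie on exactly one line.}
\end{equation}
In particular, each edge lies on exactly three lines.

The group $C(a)$ preserves $[D]$ and $V$, so $C(a)=M\cdot\Stab(\tau)$. The element $a$ acts trivially on $V$. The group $\Aut(D)$ commutes with $s_3$ and $s_4$, and conjugates $t$ to $t^{\pm1}$. The transposition $(3\,4)$ exchanges $s_3$ and $s_4$, and conjugates $t$ to $at^{-1}$. So $C(a)$ acts on $T_a$, preserving colours and lines. It is transitive on the lines of each of the three kinds, and on the red edges. We define $T_{a'}$ for every class $a'$ of type A by conjugation.

Every line is the axis of a twist class commuting with $a$. Indeed, $at^{-2}=t_3(b)t_4(b)^{-1}$ is of type A. So is $s_3s_4$, which conjugates $x_3$ and $x_4$ by $x_3x_4$. Finally $s_3t=t_4(c)$ is of type B. We now prove the converse. Call an ordered pair of distinct commuting classes of type A \emph{blue} if they have the same direction, and \emph{red} if they have the same plane.

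\begin{lem}\label{lem:pairs}
\begin{enumerate}
\item Every pair of distinct commuting classes of type A is blue or red, and not both. The automorphism $\theta$ preserves the two types and exchanges the two colours.
\item The group $\Out(W_4)$ acts transitively on blue pairs, on red pairs, and on pairs consisting of a class of type A and a class of type B which commute.
\item Let $z\neq a$ be a twist class commuting with $a$. Then $z$ is hyperbolic in $T_a$ and its axis is a line. This line is alternating if $z$ is of type B, and has the colour of the pair $(a,z)$ otherwise. Distinct classes of type B have distinct axes.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:char}, $\theta$ permutes the twist classes. By Lemma~\ref{lem:dual}, it preserves types and exchanges the relations ``same direction'' and ``same plane''.

Let $a'\neq a$ be of type A and commute with $a$. Their transvections $1+v\otimes\xi$ and $1+v'\otimes\xi'$ commute, since $-1$ has determinant $-1$ on $\Lambda_4$. So $\xi(v')\,v\otimes\xi'=\xi'(v)\,v'\otimes\xi$. If $v$ and $v'$ are independent, then $\xi$ and $\xi'$ both vanish on their span, and the planes agree. So the pair is blue or red.

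Assume that it is blue. Write $W_4=D'*R'$ for the decomposition defining $a'$. A power of $a'$ preserves $[D]$, and a further power acts on $D$ as an inner automorphism. By Lemma~\ref{lem:twist}, either $D$ is conjugate into $D'$, or $x_1$ and $x_2$ are conjugate into $R'$. In the second case, $D'$ is generated by conjugates of $x_3$ and $x_4$. The direction of $a'$ is then spanned by a primitive vector congruent to $e_3-e_4$ modulo $2\Lambda_4$, so it is not spanned by $e_1-e_2$. Hence $[D']=[D]$, and $a'$ is the class of a tripod of $\cT$.

Commuting representatives of $a$ and $a'$ are elliptic in $\cT$, so they fix a common vertex. As $a\neq a'$, this vertex is neither a tripod nor a vertex of valence $2$. So it is an $M$-translate of $Z_{\{1,2\}}$, and $(a,a')$ is conjugate to $(a,t_3(b)t_4(b)^{-1})$. By \eqref{eq:xi}, these two classes have distinct planes. This proves (1), and transitivity on blue pairs. Applying $\theta$ gives transitivity on red pairs.

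Now let $z=t_4(c)$. The group $C(z)$ is contained in $\Stab(S_4)=\Aut(W_3)$, where it consists of the automorphisms sending $c$ to $c^{\pm1}$. The kernel of $C(z)\to\Out(W_3)$ is virtually generated by $z$. The image contains $\mathrm{PSL}(2,\ZZ)$, because $c$ is fixed by the braid automorphisms $(x_i,x_{i+1})\mapsto(x_ix_{i+1}x_i,x_i)$ for $i=1,2$.

Let $z'\neq z$ be a twist class commuting with $z$. It has infinite order in $\Out(W_3)$, hence under $\rho$. So it is of type A, and its image in $\mathrm{PGL}(2,\ZZ)$ is parabolic. After conjugating by an element of $C(z)$, it has a representative $a^qz^r$ with $q\neq0$. Then $z'$ commutes with $a$, and has the same direction and the same plane. By (1), $z'=a$. This completes the proof of (2).

By (2), the first two statements of (3) need only be checked for the classes $t_3(b)t_4(b)^{-1}$, $s_3s_4$ and $t_4(c)$, for which we have seen them. If $z$ has axis $\ell$, then the stabiliser of $\ell$ in $C(a)$ is virtually generated by commuting representatives of $z$ and $a$. If $z$ is of type B, an element $z^qa^r$ has finite order under $\rho$ only when $r=0$. This gives the last statement.
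\end{proof}

For $z$ of type B, let $T_z$ be the trivalent tree dual to the Farey tessellation, on which $C(z)$ acts through $\mathrm{PGL}(2,\ZZ)$. Its \emph{lines} are the axes of the parabolic elements, and each edge lies on exactly two of them. We have shown that, for a twist class $z$ of either type:
\begin{itemize}
\item every element of infinite order of $C(z)$ which is elliptic in $T_z$ is in the class $z$;
\item every twist class distinct from $z$ and commuting with $z$ has a line of $T_z$ as its axis.
\end{itemize}

Say that a subset $U$ of $\partial T_a$ \emph{cuts} a line if it contains exactly one of its two ends. A \emph{shadow} is the set of ends lying on one side of an edge. The next lemma is an instance of the cut set method of \cite{CM}.

\begin{lem}\label{lem:cut}
Let $U$ be a nonempty proper subset of $\partial T_a$ which is open and closed. Then $U$ cuts at least three lines. It cuts exactly three if and only if it is a shadow.
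\end{lem}

\begin{proof}
By compactness, there is a minimal finite nonempty subtree $\Sigma$ such that the shadow beyond each edge leaving $\Sigma$ is contained in $U$ or disjoint from it. We use \eqref{eq:K4}.

If $\Sigma$ is a vertex, then $U$ is the union of $j$ of the four shadows at this vertex, with $1\leq j\leq3$, and it cuts $j(4-j)$ lines. This number is $3$ when $U$ is a shadow, and $4$ otherwise.

If $\Sigma$ is not a vertex, it has at least two leaves. By minimality, $U$ contains one or two of the three shadows leaving $\Sigma$ at a given leaf. So it cuts two of the three lines joining these shadows. Distinct leaves give distinct lines, so $U$ cuts at least four lines. Finally, a shadow cuts exactly the three lines through its edge.
\end{proof}

\section{Rigidity of injections}\label{sec:rigidity}

The following proposition reduces all cases to a statement about one $W_3$-star at a time.

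\begin{prop}\label{prop:glue}
Let $G=\Out(W_n)$ with $n\geq4$, or let $G=\Aut(W_{n-1})\subset\Out(W_n)$ with $n\geq5$. Let $\Gamma$ be a finite index subgroup of $G$, and let $f\colon\Gamma\to\Out(W_n)$ be a homomorphism. Assume that, for every $Z$ in the $G$-orbit of $Z_{\{1,2,3\}}$, the map $f$ agrees with a conjugation on a finite index subgroup of $\Stab(Z)$. Then $f$ is the conjugation by a unique element of $\Out(W_n)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cent}(2), the conjugating element $g_Z$ attached to $Z$ is unique. Put $m=n$ in the first case and $m=n-1$ in the second, so that $m\geq4$. Write $g_{ijk}$ for the element attached to $Z_{\{i,j,k\}}$, where $i,j,k\leq m$.

Let $i,j,k,l\leq m$ be distinct, and consider
\[u_1=g_{ijk}^{-1}g_{ijl},\qquad u_2=g_{ijl}^{-1}g_{ikl},\qquad u_3=g_{ikl}^{-1}g_{ijk}.\]
These elements commute with finite index subgroups of the stabilisers of $Z_{\{i,j\}}$, $Z_{\{i,l\}}$ and $Z_{\{i,k\}}$ respectively. By Lemma~\ref{lem:cent}(1), we have $\rho(u_s)=\pm(1+v_s\otimes\xi_s)$, where the vectors $v_1=e_i-e_j$, $v_2=e_i-e_l$ and $v_3=e_i-e_k$ are independent. Since $u_1u_2u_3=1$,
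\[(1+v_1\otimes\xi_1)(1+v_2\otimes\xi_2)=\pm(1-v_3\otimes\xi_3).\]
The left side fixes a nonzero vector, because $\Lambda_n$ has rank at least $3$. So the sign is $+$. Subtracting $1$ from both sides and comparing images gives $\xi_3=0$, and then $\xi_1=\xi_2=0$. Thus $u_1=u_2=u_3=1$. It follows that all the $g_{ijk}$ are equal.

The same argument applies to every basis $(y_1,\dots,y_n)$ in the $G$-orbit of the standard one, and attaches a single element of $\Out(W_n)$ to it. This element does not change if we permute $y_1,\dots,y_m$. Nor does it change if we replace $y_1$ by $y_2y_1y_2$, since the star centred at $\langle y_1,y_2,y_3\rangle$ stays the same. These moves connect all the bases under consideration. So $g_Z=g$ does not depend on $Z$.

Let $f'=\ad_g^{-1}\circ f$, let $\gamma\in\Gamma$, and let $Z=Z_{\{1,2,3\}}$. For $h$ in a finite index subgroup of $\Stab(Z)$, the map $f'$ fixes both $h$ and $\gamma h\gamma^{-1}\in\Stab(\gamma Z)$. So $\gamma^{-1}f'(\gamma)$ commutes with all these $h$, and $f'(\gamma)=\gamma$ by Lemma~\ref{lem:cent}(2). The same lemma gives the uniqueness of $g$.
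\end{proof}

\subsection{Proof in the case $n\geq5$}

Let $G$ be $\Out(W_n)$ or $\Aut(W_{n-1})$. For $Z$ in the $G$-orbit of $Z_{\{1,2,3\}}$, we have $\Stab^0(Z)\subset G$. So Proposition~\ref{prop:local} shows that every injective homomorphism from a finite index subgroup of $G$ into $\Out(W_n)$ satisfies the hypothesis of Proposition~\ref{prop:glue}. This proves Theorem~\ref{thm:autout}, and Theorem~\ref{thm:out} for $n\geq5$. \qed

\subsection{Proof in the case $n=4$}

Let $\Gamma$ have finite index in $\Out(W_4)$, and let $f\colon\Gamma\to\Out(W_4)$ be injective. By Lemma~\ref{lem:char}, $f$ induces a map from the set of twist classes to itself. This map is injective, preserves commutation, and satisfies $f(\gamma\cdot z)=f(\gamma)\cdot f(z)$ for $\gamma\in\Gamma$.

\begin{lem}\label{lem:iso}
The map $f$ preserves the type of every twist class. For each class $a'$ of type A, there is an isomorphism $T_{a'}\to T_{f(a')}$ sending the axis of $z$ to the axis of $f(z)$, for every twist class $z\neq a'$ commuting with $a'$. This isomorphism either preserves the colours of all edges, or changes all of them.
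\end{lem}

\begin{proof}
Up to conjugation, we may take $a'=a$. Put $T'=T_{f(a)}$. Let $M'$ be a torsion-free finite index subgroup of $M\cap\Gamma$. It is a finitely generated free group, acting freely and cocompactly on $T_a$.

The group $f(M')$ lies in $C(f(a))$, and so acts on $T'$. This action is free: if $u\neq1$ and $f(u)$ is elliptic, then $f(u)$ is in the class $f(a)$, so $u$ is in the class $a$, which is impossible. There is therefore an $f$-equivariant quasi-isometric embedding $T_a\to T'$. It induces a continuous injection $\varphi\colon\partial T_a\to\partial T'$.

Let $\ell$ be a line of $T_a$, and let $z$ be a twist class commuting with $a$ whose axis is $\ell$. Choose $u\in M'$ with axis $\ell$. Then $u^p=z_0^qa_0^r$ with $p,q\neq0$, where $z_0,a_0\in\Gamma$ are commuting representatives of $z$ and $a$. As $f(a_0)$ is elliptic in $T'$, the elements $f(u)$ and $f(z_0)$ have the same axis. So $\varphi$ sends the ends of $\ell$ to the ends of the axis of $f(z)$, which is a line. Thus $\varphi$ induces an injective map on lines.

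Let $X$ be the convex hull of the image of $\varphi$, and let $\epsilon$ be an edge of $X$. The preimage $U$ of a shadow of $\epsilon$ is nonempty, proper, open and closed. The lines cut by $U$ are sent to lines through $\epsilon$. By Lemma~\ref{lem:cut}, there are at least three of them, so $f(a)$ is of type A. Moreover $U$ is a shadow, and all three lines through $\epsilon$ are images of lines.

By \eqref{eq:K4}, all edges adjacent to $\epsilon$ then lie in $X$. Hence $X=T'$. It follows that $\varphi$ is a homeomorphism and that it induces a bijection on lines. By Lemma~\ref{lem:cut}, it induces a bijection on shadows. This bijection preserves inclusions and complements, so it comes from an isomorphism $T_a\to T'$.

We have shown that $f$ sends every class of type A to a class of type A. So the isomorphism sends the blue line and the red line through a vertex to the blue line and the red line through its image, in some order. It therefore preserves or exchanges the colours at each vertex, and the alternative is the same at adjacent vertices. Consequently alternating lines go to alternating lines. Every class of type B commutes with one of type A, so $f$ also preserves type B.
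\end{proof}

Consider the graph whose vertices are the classes of type A, two of them being adjacent when they commute. Let $\cA$ be the connected component of $a$. The colour of a pair does not depend on its order. So the alternative in Lemma~\ref{lem:iso} is the same for all $a'\in\cA$. Replacing $f$ by $\theta\circ f$ if necessary, \emph{we assume that colours are preserved for all $a'\in\cA$.}

Let $\Omega$ be the stabiliser of $\cA$ in $\Out(W_4)$. It contains $C(a)$, hence $\sigma_{1,2},\sigma_{2,1},\sigma_{3,4},\sigma_{4,3}$ and the transposition $(1\,2)$. It contains $(1\,3)(2\,4)$, which sends $a$ to the class of $s_3s_4$. It also contains the $\sigma_{i,j}$ with $i\in\{3,4\}$ and $j\in\{1,2\}$, which send $a$ to the class of $t_3(b)t_4(b)^{-1}$. Therefore $\Omega$ contains all the $\sigma_{i,j}$, as well as a transitive group of permutations of the generators. In particular it acts transitively on $W_3$-stars.

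\begin{lem}\label{lem:fourstar}
For every $W_3$-star $S$, some finite index subgroup of $\Gamma\cap\Stab(S)$ is sent by $f$ into the stabiliser of a $W_3$-star.
\end{lem}

\begin{proof}
The two alternating lines of $T_a$ through the red edge from $\tau$ to $s_3\tau$ are the axes of $s_3t=t_4(bx_3)$ and $ts_3=t_4(x_3b)$. Both classes have star $S_4$. Recall that $C(a)$ is transitive on red edges, and that a class of type B is determined by its axis. So, for any $a'$ of type A, two classes of type B whose axes in $T_{a'}$ share a red edge have the same star.

Say that two classes of type B are \emph{linked} if they commute with some $a'\in\cA$ and their axes in $T_{a'}$ share a red edge. Let $\sim$ be the equivalence relation this generates. It is $\Omega$-invariant. By Lemma~\ref{lem:iso} and our assumption on colours,
\[z\sim z'\quad\Longrightarrow\quad S(f(z))=S(f(z')).\]

Let $z_0=t_4(c)$, and let $\Delta$ be the subgroup of $\Omega\cap\Stab(S_4)$ preserving the $\sim$-class of $z_0$. We show that $\Delta$ has finite index in $\Stab(S_4)=\Aut(W_3)$. It contains $a_{12}$, $a_{23}$ and $s_3t$, which commute with $z_0$. It contains $s_3$, which sends $z_0$ to the linked class $ts_3$. Hence it contains $s_3=\ad_{x_3}$, $t=\ad_b^{-1}$, and $a_{23}\ad_{x_3}a_{23}^{-1}=\ad_{x_2x_3x_2}$. The elements $b$, $x_3$ and $x_2x_3x_2$ generate a subgroup of index $2$ of $W_3$. The elements $a_{12}$ and $a_{23}$ generate a finite index subgroup of $\Out(W_3)$. So $\Delta$ has finite index.

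Write $S=\omega S_4$ with $\omega\in\Omega$, and put $z=\omega\cdot z_0$. For $\gamma\in\Gamma\cap\omega\Delta\omega^{-1}$ we have $\gamma\cdot z\sim z$. Hence $f(\gamma)S(f(z))=S(f(\gamma\cdot z))=S(f(z))$.
\end{proof}

Let $S$ be a $W_3$-star. By Lemma~\ref{lem:fourstar}, and up to conjugations at the source and the target, $f$ restricts to an injective homomorphism from a finite index subgroup of $\Stab(S)\simeq\Aut(W_3)$ into $\Aut(W_3)$. This restriction preserves type B. Elements of type B of $\Aut(W_3)$ have finite order under $\rho$, hence in $\Out(W_3)$. By Proposition~\ref{prop:BM}, $f$ agrees with a conjugation on a finite index subgroup of $\Stab(S)$.

By Proposition~\ref{prop:glue}, $f$ is the conjugation by a unique element. Conjugations preserve the colours of pairs whereas $\theta$ exchanges them, so $\theta\circ f$ is not a conjugation. This completes the proof of Theorem~\ref{thm:out}. \qed

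\subsection{Proof of the rigidity of $\Aut(W_n)$}

We prove Theorem~\ref{thm:aut}. Let $m\geq4$ and $n=m+1$, so that $\Aut(W_m)=\Stab(S_n)$. Let $\Gamma$ have finite index in $\Aut(W_m)$, and let $f\colon\Gamma\to\Aut(W_m)$ be injective. By Theorem~\ref{thm:autout}, $f=\ad_g$ for a unique $g\in\Out(W_n)$. We must show that $g$ fixes $S_n$.

Let $\Gamma'$ be a torsion-free finite index subgroup of $\Gamma$, and let $I\subset\{1,\dots,m\}$ have three elements. The groups $\Gamma'\cap t_j(W_I)$, for $j\in\{1,\dots,n\}\setminus I$, form a direct product of $m-2$ nonabelian free groups. By \eqref{eq:rank}, the image under $f$ of one of them meets $\Inn(W_m)=t_n(W_m)$ nontrivially. So $g\,t_j(w)\,g^{-1}=t_n(w')$ for some $j\notin I$ and some $w,w'$ of infinite order. By Lemma~\ref{lem:twist}, $gS_j=S_n$.

This equality determines $j$, which therefore does not depend on $I$. As $j$ belongs to none of the sets $I$, we get $j=n$. Hence $g\in\Aut(W_m)$. \qed

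\appendix
\section{The exceptional automorphism of $\Out(W_4)$}

By \cite[Section~4.3 and Appendix~A]{Gue1}, there is an involutive automorphism $\theta$ of $\Out(W_4)$ which fixes the transpositions $(1\,2)$ and $(2\,3)$ and exchanges $\sigma_{3,4}$ with $(1\,2)(3\,4)$. These four elements generate $\Out(W_4)$. We show that $\theta$ acts on homology as a duality.

\begin{lem}\label{lem:dual}
There is a nondegenerate symmetric bilinear form $B$ on $\Lambda_4\otimes\mathbb Q$ such that, for every $\gamma\in\Out(W_4)$,
\[B\big(\rho(\theta(\gamma))\,\cdot\,,\ \rho(\gamma)\,\cdot\,\big)=\pm B.\]
Consequently, $\rho(\theta(\gamma))$ and $\rho(\gamma)$ have the same order. If $\rho(\gamma)$ is, up to sign, a transvection with direction $\ell$ and plane $P$, then $\rho(\theta(\gamma))$ is, up to sign, a transvection with direction $P^\perp$ and plane $\ell^\perp$.
\end{lem}

\begin{proof}
In the basis $(e_1-e_4,e_2-e_4,e_3-e_4)$, let
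\[B=\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix},\qquad
X=\begin{pmatrix}1&0&0\\0&1&0\\0&0&-1\end{pmatrix},\qquad
Y=\begin{pmatrix}0&1&0\\1&0&0\\-1&-1&-1\end{pmatrix}.\]
Then $\det B=2$, and the matrices $X$ and $Y$ represent $\sigma_{3,4}$ and $(1\,2)(3\,4)$.

The elements $\gamma$ satisfying the identity form a subgroup. It contains $(1\,2)$ and $(2\,3)$, which permute the basis and so preserve $B$. A direct computation gives $Y^{\mathsf T}BX=-B$, and transposing gives $X^{\mathsf T}BY=-B$. So this subgroup also contains $\sigma_{3,4}$ and $(1\,2)(3\,4)$, and it is the whole group.

Thus $\rho(\theta(\gamma))$ is, up to sign, the inverse of the $B$-adjoint of $\rho(\gamma)$. The remaining statements follow.
\end{proof}

\begin{thebibliography}{BGH}

\bibitem[BM]{BM} R.~W.~Bell and D.~Margalit, \emph{Injections of Artin groups}, Comment. Math. Helv. 82 (2007), arXiv:math/0501051.

\bibitem[BGH]{BGH} M.~Bestvina, V.~Guirardel and C.~Horbez, \emph{Boundary amenability of $\Out(F_N)$}, arXiv:1705.07017.

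\bibitem[BW]{BW} M.~R.~Bridson and R.~D.~Wade, \emph{Commensurations of $\Aut(F_N)$ and its Torelli subgroup}, arXiv:2306.13437.

\bibitem[CM]{CM} C.~H.~Cashen and N.~Macura, \emph{Line patterns in free groups}, Geom. Topol. 15 (2011).

\bibitem[DFG]{DFG} J.~L.~Dyer, E.~Formanek and E.~K.~Grossman, \emph{On the linearity of automorphism groups of free groups}, Arch. Math. 38 (1982).

\bibitem[FH]{FH} B.~Farb and M.~Handel, \emph{Commensurations of $\Out(F_n)$}, Publ. Math. IH\'ES 105 (2007).

\bibitem[FMS]{FMS} S.~Francaviglia, A.~Martino and D.~Syrigos, \emph{On the action of relatively irreducible automorphisms on their train tracks}, arXiv:2108.01680.

\bibitem[Gue1]{Gue1} Y.~Guerch, \emph{Automorphismes du groupe des automorphismes d'un groupe de Coxeter universel}, arXiv:2002.02223.

\bibitem[Gue2]{Gue2} Y.~Guerch, \emph{Commensurations of the outer automorphism group of a universal Coxeter group}, arXiv:2101.07101.

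\bibitem[GH1]{GH1} V.~Guirardel and C.~Horbez, \emph{Algebraic laminations for free products and arational trees}, arXiv:1709.05664.

\bibitem[GH2]{GH2} V.~Guirardel and C.~Horbez, \emph{Boundaries of relative factor graphs and subgroup classification for automorphisms of free products}, arXiv:1901.05046.

\bibitem[GHL]{GHL} V.~Guirardel, C.~Horbez and J.~L\'ecureux, \emph{Cocycle superrigidity from higher rank lattices to $\Out(F_N)$}, arXiv:2005.07477.

\bibitem[GL1]{GL1} V.~Guirardel and G.~Levitt, \emph{The outer space of a free product}, Proc. London Math. Soc. 94 (2007).

\bibitem[GL2]{GL2} V.~Guirardel and G.~Levitt, \emph{Deformation spaces of trees}, Groups Geom. Dyn. 1 (2007).

\bibitem[Hor]{Hor} C.~Horbez, \emph{The Tits alternative for the automorphism group of a free product}, arXiv:1408.0546.

\bibitem[HW]{HW} C.~Horbez and R.~D.~Wade, \emph{Commensurations of subgroups of $\Out(F_N)$}, arXiv:1901.07433.

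\bibitem[Iva1]{Iva1} N.~V.~Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[Iva2]{Iva2} N.~V.~Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Int. Math. Res. Not. (1997).

\bibitem[Lev]{Lev} G.~Levitt, \emph{Automorphisms of hyperbolic groups and graphs of groups}, Geom. Dedicata 114 (2005).

\bibitem[M\"uh]{Muh} B.~M\"uhlherr, \emph{Automorphisms of graph-universal Coxeter groups}, J. Algebra 200 (1998).

\bibitem[Syr]{Syr} D.~Syrigos, \emph{Irreducible laminations for IWIP automorphisms of a free product and centralisers}, arXiv:1410.4667.

\end{thebibliography}

\end{document}
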